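\documentclass[aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\wl}{w_{\rm l}}
\newcommand{\wri}{w_{\rm r}}

\begin{document}

\title{Exact real-complex transition and mobility edges in non-Hermitian mosaic Stark lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electric field $F$ competes with the skin effect in a lattice with nonreciprocal hopping $e^{\pm g}$, but the phase boundaries have been known only as estimates. We determine them for the mosaic Stark lattice of $L$ sites and period $\kappa$. For $\kappa=1$ and every $L$ divisible by four, we prove that the spectrum of the ring is real if and only if $P_L(F)\ge\cosh gL$, where $P_L$ is an explicit polynomial. The critical field obeys $LF_c\to4\cosh u$ with $u-\tanh u=|g|$. The earlier value $2e^{|g|+1}$ is only the large-$|g|$ limit of this result. For every $\kappa$ we obtain the Lyapunov exponent and the limiting fraction of nonreal eigenvalues. When $\kappa\ge2$ this fraction is at least $(\kappa-1)/2\kappa$ at every field, and we find its strong-field value in closed form. We also derive the exact mobility edge, which differs from the real-complex boundary. It separates states pinned to the boundary from Gaussian states with inverse participation ratio of order $L^{-1/2}$, so neither side is extended.
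\end{abstract}

\maketitle

\section{Introduction}

Random potentials localize the eigenstates of a one-dimensional chain \cite{anderson}. Quasiperiodic ones can produce a mobility edge (ME), an energy at which the eigenstates change character \cite{wang}. A static field localizes a particle with no disorder at all \cite{wannier,fukuyama}, and an ME was proposed for the mosaic Stark lattice, where the linear potential acts only on every $\kappa$th site \cite{dwiputra}. Longhi then showed that the infinite mosaic lattice has pure point spectrum and that Avila's global theory does not apply to it \cite{longhi}. Sharp boundaries remain possible when the height of the potential is held fixed as the lattice grows \cite{wei}.

Nonreciprocal hopping makes the spectrum of a ring complex \cite{hatano} and drives the eigenstates of an open chain to one end, which is the non-Hermitian skin effect (NHSE) \cite{yao}. In a random potential, eigenvalues leave the real axis where the Lyapunov exponent (LE) is smaller than $|g|$ \cite{brouwer,gk}. In a linear potential, Peng \emph{et al.} found that the spectral winding vanishes at a field proportional to $1/L$, which they estimated from the range of Bloch oscillations \cite{peng}.

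Qi, Cao and Jiang \cite{qi} added the mosaic structure. From Avila's theory they obtained two boundaries,
\begin{equation}\label{old}
|a_\kappa F_{c1}|=\frac{2e^{\kappa|g|+1}}{L},\qquad |a_\kappa F_{c2}|=2e^{\kappa|g|},
\end{equation}
where $a_\kappa(E)$ is a Chebyshev polynomial. The first was identified with the real-complex transition, the change of winding number and the loss of the NHSE. The second was identified with an ME between extended and localized states. For $\kappa=1$, Zhao \emph{et al.} later approximated the LE by an average of local exponents and proposed pseudo-MEs \cite{zhao}. More recent work treats graded hopping \cite{liu}. To our knowledge, no exact expression for the critical field has been given.

Here we replace both relations in Eq.~(\ref{old}) by proved ones. The main result is Eq.~(\ref{main}), which gives the critical field for $\kappa=1$ exactly at finite size. It follows from an exact envelope of the characteristic polynomial and a monotonicity formula for that envelope. The same envelope fixes the fraction of complex eigenvalues for every $\kappa$, Eqs.~(\ref{frac}) and (\ref{strong}). The ME is Eq.~(\ref{ME}).

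Section~\ref{s2} introduces the model and reduces it to a Stark chain. Section~\ref{s3} derives the envelope and the critical field. Section~\ref{s4} treats the LE and the complex spectrum for general $\kappa$. Section~\ref{s5} determines the eigenstates and the ME, and Sec.~\ref{s6} concludes.

\section{The model Hamiltonian and its reduction}\label{s2}

We study one particle on $L=\kappa N$ sites, $N\ge3$, with
\begin{equation}
H=\sum_n\big(e^{g}c_n^\dagger c_{n+1}+e^{-g}c_{n+1}^\dagger c_n+V_nc_n^\dagger c_n\big).
\end{equation}
Here $V_n=Fn$ if $\kappa$ divides $n$, and $V_n=0$ otherwise. We take $F>0$ and $g\neq0$. This is the model of Ref.~\cite{qi} with unit hopping and the constant $\cos\theta$ absorbed in $F$. Under periodic boundary conditions (PBC) we call the bond between sites $L$ and $1$ the seam. Multiplying its two amplitudes by $e^{\pm i\Phi}$ defines $H(\Phi)$. Open boundary conditions (OBC) are considered only in Sec.~\ref{s5}.

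Let $a_0=0$, $a_1=1$ and $a_{r+1}=Ea_r-a_{r-1}$. Put $a=a_\kappa$ and $\Delta=a_{\kappa+1}-a_{\kappa-1}$. For $E=2\cos\vartheta$ these are $a=\sin\kappa\vartheta/\sin\vartheta$ and $\Delta=2\cos\kappa\vartheta$. The zeros of $a$ are
\begin{equation}
E_m=2\cos(m\pi/\kappa),\qquad m=1,\dots,\kappa-1 .
\end{equation}

For $a\ne0$ we eliminate the sites without potential, as in Ref.~\cite{longhi}. With $\phi_j=e^{\kappa gj}\psi_{\kappa j}$, the equation $H\psi=E\psi$ gives, for $0\le r<\kappa$,
\begin{equation}\label{inner}
\psi_{\kappa j+r}=e^{-g(\kappa j+r)}\,\frac{a_{\kappa-r}\phi_j+a_r\phi_{j+1}}{a},
\end{equation}
and
\begin{equation}\label{red}
\phi_{j+1}+\phi_{j-1}=w_j\phi_j,\qquad w_j=w(j/N),
\end{equation}
where $w(y)=\Delta-FLay$. As $y$ runs over $[0,1]$, $w(y)$ traces \emph{the segment} from $\wl=\Delta$ to $\wri=\Delta-FLa$.

The Schur complement of $E-H(\Phi)$ on the retained sites is $W/a$, where $W$ is an $N$-site ring matrix with diagonal $w_j$. The eliminated blocks have total determinant $a^N$. Expanding $\det W$ therefore gives
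\begin{equation}\label{det}
\det[E-H(\Phi)]=D(E)-2\cosh(gL+i\Phi),
\end{equation}
with
\begin{gather}
D=\tr M,\qquad M=T(w_1)T(w_2)\cdots T(w_N),\nonumber\\
T(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix}.
\end{gather}
Similarly, $-aM_{12}$ is the characteristic polynomial of the chain with site $L$ removed.

The polynomial $D$ is the discriminant of the reciprocal chain of period $L$, so standard Floquet theory applies \cite{teschl}. It has $L$ simple real zeros. We call an interval between consecutive zeros a \emph{lobe}, and the maximum of $|D|$ on it the \emph{height}. Each lobe contains exactly one critical point of $D$. Its interior also contains exactly one zero of $aM_{12}$, and that zero is simple.

The PBC eigenvalues solve $D(E)=\tau$, where $\tau=2\cosh gL$. Call a lobe \emph{low} if its height is less than $\tau$. A lobe with $D>0$ carries two real solutions, counted with multiplicity, unless it is low. If none of these lobes is low, their solutions and those beyond the extreme zeros of $D$ make up all $L$ eigenvalues. Hence the number of nonreal eigenvalues is
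\begin{equation}\label{count}
Lf_{\rm Im}=2\times\#\{\text{low lobes with }D>0\}.
\end{equation}

\section{Exact envelope and real-complex transition}\label{s3}

Equation~(\ref{red}) is solved by Bessel functions, as is well known for finite Stark chains \cite{fukuyama,stey}. We use this to compare the heights of all lobes. For real $E$ with $a\ne0$, define
\begin{gather}
\varepsilon=\kappa F|a|,\qquad x=\frac2\varepsilon,\qquad \delta=\frac{\Delta}{\kappa Fa}-\frac{N+1}{2},\nonumber\\
p=\delta+N/2,\qquad q=\delta-N/2 .
\end{gather}
Reversing the sign of all $w_j$ changes $D$ and $M_{12}$ only by constant signs. We may therefore assume $a>0$, so that $w_j=\varepsilon(p+\frac12-j)$.

Let $\mathcal H_\nu=J_\nu+iY_\nu$ be the Hankel function, and set
\begin{equation}
\bm v(s)=\begin{pmatrix}v_1\\v_2\end{pmatrix}=\sqrt{\frac{\pi x}{2}}\begin{pmatrix}\mathcal H_{s+1/2}(x)\\ \mathcal H_{s-1/2}(x)\end{pmatrix}.
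\end{equation}
The recurrence, Wronskian and derivative formulas \cite{watson} read
\begin{gather}
\bm v(s+1)=T\big(\varepsilon(s+\tfrac12)\big)\bm v(s),\qquad {\rm Im}(\bar v_1v_2)=1,\label{rec}\\
\partial_xv_1=v_2-\frac sxv_1,\qquad \partial_xv_2=-v_1+\frac sxv_2 .\label{ode}
\end{gather}
As $x\to\infty$ at fixed $s$, we have $|v_1|\to1$ and $v_2/v_1\to i$.

Let $R_s$ be the real matrix with columns ${\rm Re}\,\bm v(s)$ and ${\rm Im}\,\bm v(s)$. By Eq.~(\ref{rec}), $\det R_s=1$ and $M=R_pR_q^{-1}$. Taking the trace gives
\begin{equation}\label{Z}
D={\rm Im}\,Z,\qquad Z=\bar v_1(p)v_2(q)-\bar v_2(p)v_1(q).
\end{equation}
Thus $A=|Z|$ is an upper bound for $|D|$.

We first show that this bound is attained. Let $B_s=R_sR_s^{\mathsf T}$, which is positive definite. Since $R_pR_q^{\mathsf T}=MB_q$,
\begin{equation}
{\rm Re}\,Z=(MB_q)_{12}-(MB_q)_{21}.
\end{equation}
At a zero of $D$ we have $M_{22}=-M_{11}$, and therefore
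\begin{equation}
{\rm Re}\,Z=\tr\left[\begin{pmatrix}-M_{21}&M_{11}\\M_{11}&M_{12}\end{pmatrix}B_q\right].
\end{equation}
The symmetric matrix in brackets has determinant $\det M=1$, so it is definite. Hence ${\rm Re}\,Z$ has the sign of $M_{12}$ at every zero of $D$. In a lobe that contains no $E_m$, the function $M_{12}$ changes sign exactly once. Then ${\rm Re}\,Z$ vanishes somewhere in that lobe. We conclude:

\emph{For real $E\ne E_m$, $|D(E)|\le A(E)$. Equality holds at some point of every lobe that contains no $E_m$.}

Next we show that the envelope $A$ is monotone. Write $Q_\nu=\frac{\pi x}{2}|\mathcal H_\nu(x)|^2$. Nicholson's integral \cite{watson} states that
\begin{equation}\label{nich}
Q_\nu=\int_{-\infty}^{\infty}\rho_x(t)e^{2\nu t}dt,\quad \rho_x(t)=\frac{2x}{\pi}K_0(2x\sinh|t|),
\end{equation}
where the modified Bessel function $K_0$ is positive. Differentiate $Z$ at fixed $p$ and $q$, using Eq.~(\ref{ode}). All terms without a factor $1/x$ cancel, leaving
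\begin{equation}
\partial_xZ=-\frac Nx\big[\bar v_1(p)v_2(q)+\bar v_2(p)v_1(q)\big].
\end{equation}
It follows that
\begin{equation}
\partial_xA^2=-\frac{2N}{x}\big[Q_{p+\frac12}Q_{q-\frac12}-Q_{p-\frac12}Q_{q+\frac12}\big].
\end{equation}
By Eq.~(\ref{nich}), the bracket is the integral over $t$ and $t'$ of
\[
2\rho_x(t)\rho_x(t')\sinh(t-t')\,e^{N(t-t')+2\delta(t+t')}.
\]
We symmetrize under $t\leftrightarrow t'$ and under $(t,t')\to(-t',-t)$. Then we integrate from $x$ to infinity, where $A\to2$. The result is
\begin{multline}\label{mono}
A^2=4+4N\int_x^\infty\frac{dy}{y}\iint dt\,dt'\,\rho_y(t)\rho_y(t')\\
\times\sinh(t-t')\,\sinh[N(t-t')]\,\cosh[2\delta(t+t')].
\end{multline}
The integrand is nonnegative. At fixed $x$, the envelope therefore increases with $|\delta|$ and is smallest at $\delta=0$.

To evaluate this minimum, define
\begin{equation}\label{P}
P_\nu(\varepsilon)=\frac2\pi\int_0^\infty K_0(\zeta)\cosh\Big(\nu\arsinh\frac{\varepsilon\zeta}{4}\Big)d\zeta .
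\end{equation}
For $\nu\neq0$ this increases strictly from $1$ to $\infty$ with $\varepsilon$. Substituting $\zeta=2x\sinh t$ in Eq.~(\ref{nich}) gives
\begin{equation}\label{norm}
\tr B_s=Q_{s+\frac12}+Q_{s-\frac12}=2P_{2s}(\varepsilon).
\end{equation}
At $\delta=0$ we have $q=-p=-N/2$. The relation $\mathcal H_{-\nu}=e^{i\pi\nu}\mathcal H_\nu$ then turns Eq.~(\ref{Z}) into $Z=2i^{N+1}P_N(\varepsilon)$. Hence, for every $\kappa$,
\begin{equation}\label{lower}
A(E)\ge2P_N(\kappa F|a|).
\end{equation}

Now take $\kappa=1$, so that $a=1$ and $N=L$. Every lobe has height at least $2P_L(F)$. The point $\delta=0$ is the center of the spectrum, $E_0=F(L+1)/2$, and there
\begin{equation}\label{center}
D(E_0)=2\cos(\pi L/2)\,P_L(F).
\end{equation}
For even $L$, reversing the order of the sites shows that $D$ is even about $E_0$. Thus $E_0$ is the critical point of the central lobe, whose height is exactly $2P_L(F)$. On this lobe $D>0$ when $L$ is divisible by four. Together with Eq.~(\ref{count}), this proves our main result.

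\emph{Let $\kappa=1$, and let $F_c$ be the unique positive solution of}
\begin{equation}\label{main}
\boxed{\;P_L(F_c)=\cosh gL .\;}
\end{equation}
\emph{For every $L\ge3$, the PBC spectrum is real when $F\ge F_c$. If $L$ is divisible by four, it contains nonreal eigenvalues for all $0<F<F_c$, and two eigenvalues merge at $E_0$ when $F=F_c$.}

Equations~(\ref{det}) and (\ref{center}) also give the winding number of $\det[E_0-H(\Phi)]$. For every even $L$, it equals ${\rm sgn}\,g$ below $F_c$ and zero above $F_c$.

For even $L$ the function $P_L$ is a polynomial. Expand the hyperbolic cosine in Eq.~(\ref{P}) in powers of $\zeta$, and use $\frac2\pi\int_0^\infty K_0(\zeta)\zeta^{2k}d\zeta=[(2k-1)!!]^2$. This gives
\begin{equation}
P_L(F)=\sum_{k=0}^{L/2}\binom{2k}{k}\Big(\frac F4\Big)^{2k}\prod_{i=0}^{k-1}\Big(\frac{L^2}{4}-i^2\Big).
\end{equation}
For example, $P_4=1+F^2/2+9F^4/32$, in agreement with direct expansion of the $4\times4$ determinant. The sizes $L=20,40,60,80,100$ studied in Ref.~\cite{qi} are all covered by Eq.~(\ref{main}).

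For large $L$, put $F=4\cosh u/L$ and $\zeta=(4/F)\sinh t$ in Eq.~(\ref{P}). The exponent $Lt-\zeta$ has its maximum at $t=u$, with second derivative $-L\tanh u$. Laplace's method gives, locally uniformly in $u>0$,
\begin{equation}
P_L(F)=\coth u\;e^{L(u-\tanh u)}\,[1+O(L^{-1})].
\end{equation}
At fixed $g$, Eq.~(\ref{main}) therefore yields
\begin{gather}
LF_c=4\cosh u\Big[1-\frac{\coth u\,\ln(2\coth u)}{L}+O(L^{-2})\Big],\nonumber\\
u-\tanh u=|g|.\label{asym}
\end{gather}

The value $2e^{|g|+1}$ in Eq.~(\ref{old}) exceeds $4\cosh u$ by the factor $e^{2r/(1+r)}/(1+r)$, where $r=e^{-2u}$. This factor tends to $1$ as $|g|\to\infty$ and to $e/2$ as $g\to0$. At $g=0.5$, Eq.~(\ref{asym}) gives $LF_c\simeq8.46\,(1-0.93/L)$ instead of $8.96$.

Equation~(\ref{main}) also covers weak nonreciprocity. For $h<4$, dominated convergence gives $P_L(h/L)\to(1-h^2/16)^{-1/2}$. Hence, as $L\to\infty$ at fixed $gL$,
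\begin{equation}
LF_c\to4\tanh|gL|.
\end{equation}

\section{Lyapunov exponent and complex spectrum of the mosaic lattice}\label{s4}

For any $\kappa$, Sec.~\ref{s3} locates the real-complex boundary at finite size. No real eigenvalue lies where $A<\tau$. A lobe that contains no $E_m$, and on which $A\ge\tau$, is not low. We now evaluate this criterion as $L\to\infty$ at fixed $g$.

Let $\lambda(w)$ be the root of $\lambda^2-w\lambda+1=0$ with $|\lambda|\ge1$, and put $\ell(w)=\ln|\lambda(w)|$. The averaged local exponent, familiar from slowly varying recurrences \cite{kva,wei,zhao}, is
\begin{equation}
\gamma(E)=\frac1\kappa\int_0^1\ell(w(y))\,dy .
\end{equation}
Define $\Lambda(\sigma)=\sigma\arcosh\sigma-\sqrt{\sigma^2-1}$ for $\sigma\ge1$, and $\Lambda(\sigma)=0$ for $0\le\sigma\le1$. If $E$ is real and the segment meets $[-2,2]$, the integral is
\begin{equation}\label{LE}
\gamma(E)=\frac{2\big[\Lambda(|\wl|/2)+\Lambda(|\wri|/2)\big]}{\kappa FL|a|}.
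\end{equation}
We claim that at such energies
\begin{equation}\label{AL}
\ln A(E)=L\gamma(E)+O(\ln L),
\end{equation}
uniformly when $\wl$ and $\wri$ are bounded and $|\wl-\wri|$ is bounded away from zero.

To prove this, put $\zeta=(4/\varepsilon)\sinh t$ in Eq.~(\ref{P}). The function $e^\zeta K_0(\zeta)$ lies between constant multiples of $(1+\zeta)^{-1/2}$ and $\zeta^{-1/2}$. The exponent $|\nu|t-\zeta$ is concave on $t\geq0$, with maximum $(4/\varepsilon)\Lambda(|\nu|\varepsilon/4)$. So, as $\varepsilon\to0$ with $|\nu|\varepsilon$ bounded,
\begin{equation}\label{lap}
\ln P_\nu(\varepsilon)=\frac4\varepsilon\Lambda\Big(\frac{|\nu|\varepsilon}{4}\Big)+O\Big(\ln\frac1\varepsilon\Big).
\end{equation}
Here $\varepsilon|p|=|\wl|+O(1/N)$ and $\varepsilon|q|=|\wri|+O(1/N)$. It thus suffices to show that $A^2$ equals $P_{2p}P_{2q}$ up to powers of $L$.

Let $c_s={\rm Re}(\bar v_1v_2)$ be the off-diagonal entry of $B_s$. From Eqs.~(\ref{rec}) and (\ref{Z}),
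\begin{align}
A^2-2&=Q_{p+\frac12}Q_{q-\frac12}+Q_{p-\frac12}Q_{q+\frac12}-2c_pc_q\nonumber\\
&=\tr(B_pB_q^{-1}).\label{AB}
\end{align}
By Eq.~(\ref{norm}) and $\det B_s=1$, this is at most $4P_{2p}P_{2q}$. It is at least $P_{2p}/(2P_{2q})$ and at least $P_{2q}/(2P_{2p})$. These bounds suffice if one end of the segment lies in $[-2,2]$, because the corresponding $P$ then grows at most as a power of $L$.

Otherwise the ends lie on opposite sides of $[-2,2]$, and $p>0>q$. Equation~(\ref{ode}) gives $\partial_xc_s=Q_{s-1/2}-Q_{s+1/2}$, and $c_s\to0$ as $x\to\infty$. Since $Q_\nu$ increases with $|\nu|$, the sign of $c_s$ is that of $s$. Equation~(\ref{AB}) is then at least $Q_{p+1/2}Q_{q-1/2}\ge P_{2p}P_{2q}$. This proves Eq.~(\ref{AL}).

We also need to count the lobes. Extend $k(w)=\arccos(w/2)$ by $0$ for $w>2$ and by $\pi$ for $w<-2$, and let
\begin{equation}
\bar k(E)=\int_0^1k(w(y))\,dy .
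\end{equation}
The zeros of $D$ are the eigenvalues of the Hermitian ring with $g=0$ and $\Phi=\pi/2$. Inertia is additive under Schur complements. The number of zeros in an interval $[E,E']$ free of $E_m$ is therefore the change in the number of negative eigenvalues of $W$.

Cut $W$ into blocks of length about $\sqrt N$ and freeze $w$ on each block. These perturbations have rank $O(\sqrt N)$ and norm $O(N^{-1/2})$, respectively. So $W$ has $N\bar k/\pi+o(N)$ negative eigenvalues, uniformly for bounded $\wl$ and $\wri$. The interval thus contains
\begin{equation}\label{dos}
\frac N\pi\,|\bar k(E)-\bar k(E')|+o(N)
\end{equation}
lobes.

Suppose first that $FL\to h\in(0,\infty)$. The limiting density of lobes per site is $|d\bar k|/\pi\kappa$. It has no atoms and is carried by the energies at which the segment meets $[-2,2]$. Away from the $E_m$, Eq.~(\ref{AL}) shows that lobes are low where $\gamma<|g|$ and not low where $\gamma>|g|$.

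The set $\gamma=|g|$ has zero weight. Indeed, Eq.~(\ref{LE}) is piecewise analytic. A nonzero piece cannot be constant, since its continuation has a logarithmic branch point at infinity. The logarithms cannot cancel because $\wl$, $\wri$ and $\wl\pm\wri$ are nonzero polynomials. Since the lobes alternate in sign, Eq.~(\ref{count}) gives
\begin{equation}\label{frac}
\lim_{L\to\infty}f_{\rm Im}=\frac1{\pi\kappa}\int_{\gamma(E)<|g|}|d\bar k(E)| .
\end{equation}

For $\kappa=1$, Eq.~(\ref{LE}) is convex and symmetric about $E=h/2$. Its minimum is zero for $h\le4$, and is $u-\tanh u$ for $h=4\cosh u$. The limiting threshold $h_c=4\cosh u$ of Eq.~(\ref{asym}) therefore holds for all $L$, whatever their residue modulo four. At the center, $\gamma''=1/(h\sinh u)$ and the density is $1/h$. Hence, just below the threshold,
\begin{equation}
\lim f_{\rm Im}\simeq\tanh u\,\sqrt{2(1-h/h_c)} .
\end{equation}

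For $\kappa\ge2$ there is no threshold. Fix $m$, multiply $w(y)$ by $(-1)^m$, and set $E_\kappa=-2$. On $[E_{m+1},E_m]$ we then have $\wri\le\wl$ and $|\wl|\le2$. Moreover, $\wri=2$ at $E_m$ and $\wri\le-2$ at $E_{m+1}$.

Let $E'$ be the largest energy in this interval with $\wri=-2$. On $[E',E_m]$ the segment lies in $[-2,2]$, so $\gamma=0$. We have $\bar k(E_m)=0$, while $\bar k(E')$ is the mean of the decreasing function $k$ over $[-2,\wl]$. This mean is at least $\pi/2$. Summing over $m$ gives
\begin{equation}\label{floor}
\lim f_{\rm Im}\ge\frac{\kappa-1}{2\kappa}\qquad\text{for every }h .
\end{equation}

Finally let $FL\to\infty$, which includes every fixed field. By Eq.~(\ref{lower}), each low lobe free of $E_m$ contains a point with $P_N(\kappa F|a|)<\cosh gL$. By Eq.~(\ref{lap}), this forces $FL|a|\le C_0$, with $C_0$ depending only on $\kappa g$. All but a bounded number of low lobes therefore lie in $\kappa-1$ intervals that shrink to the points $E_m$.

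On the $m$th interval put $z=(-1)^mFLa$. Then $(-1)^mw(y)=2-zy+o(1)$. By Eq.~(\ref{dos}), only $o(N)$ lobes have $z<0$, and the fraction of lobes with $0<z<\eta$ vanishes as $\eta\to0$. For $0<z\le4$ the limiting LE is zero. For $z=2+2\cosh\chi>4$ it is given by $\kappa\gamma=2\Lambda(\cosh\chi)/z$, which increases strictly to infinity. The number of lobes between $0$ and such a $z$ is
\[
\frac N\pi\int_0^1k(2-zy)\,dy+o(N)=N\Big(1-\frac2z\Big)+o(N).
\]
Taking $z$ at the point where $\gamma=|g|$, we obtain the strong-field law
\begin{gather}
\lim f_{\rm Im}=\frac{\kappa-1}{\kappa}\,\frac{\cosh\chi}{1+\cosh\chi},\nonumber\\
\frac{\chi\cosh\chi-\sinh\chi}{1+\cosh\chi}=\kappa|g| .\label{strong}
\end{gather}
This limit is independent of $F$. As $g\to0$ it approaches the bound (\ref{floor}), which is therefore sharp. Linearizing $a$ at $E_m$ places the real-complex boundary at
\begin{equation}
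E_m-E\simeq\frac{4(1+\cosh\chi)\sin^2(m\pi/\kappa)}{\kappa FL}.
\end{equation}
For $\kappa=2$ and $g=0.5$ we have $\chi\simeq2.195$. The limiting complex fraction is then $0.41$, rather than the one half reported in Ref.~\cite{qi} for $L=100$.

\section{Non-Hermitian mobility edge and skin effect}\label{s5}

We now turn to the normalized right eigenstates and their inverse participation ratio, ${\rm IPR}=\sum_n|\psi_n|^4$. Gaussian wave packets are known as approximate eigenvectors of matrices with slowly varying diagonals \cite{trefethen}, and inhomogeneous skin modes have been studied in phase space \cite{li}. Here we bound the exact eigenvectors.

Consider a sequence of eigenstates with $L\to\infty$, under PBC or OBC, with real or complex $E$. We assume that $E$, $\wl$ and $\wri$ converge, and that the last two have different limits. This covers $FL\to h\in(0,\infty)$ at every limiting energy other than the $E_m$. It also covers strong fields when $z$ has a finite nonzero limit.

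OBC mean $\phi_0=0$ and $\phi_{N+1}=-a_{\kappa-1}\phi_N$. In that case we exclude limiting energies with $\lambda(\wri)=-a_{\kappa-1}$ and $|a_{\kappa-1}|>1$, where an ordinary surface state can occur. There are no such energies for $\kappa\le2$.

Let $w_*$ be the limit of $\wl$ if $g>0$, and of $\wri$ if $g<0$. Reflecting Eq.~(\ref{red}) if necessary, we take $g>0$, so that the segment starts at $w_*$. Put $G=\kappa|g|$ and
\begin{equation}
X_j=e^{-Gj}\big(|\phi_j|+|\phi_{j+1}|\big),\quad S_j=\sum_{i=1}^j[\ell(w_i)-G].
\end{equation}
Under PBC we extend $w_j$ periodically, and $X_j$ is then periodic. Below, $c$ and $C$ are positive constants independent of $L$, and $\asymp$ means equality up to such factors. The level curves of $\ell$ are confocal ellipses, so each sublevel set meets the segment in a single interval.

We need two estimates. Call the cells with $\ell(w_j)\le G/2$ the \emph{damped stretch}. There the matrices $e^{-G}T(w_j)$ have spectral radius at most $e^{-G/2}$. By compactness, a fixed power of each has norm below $1/2$. Since $w_j$ changes by $O(1/N)$ per step,
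\begin{equation}\label{damp}
X_j\le Ce^{-c(j-i)}X_i\qquad(j\ge i)
\end{equation}
on this stretch.

Call a stretch \emph{hyperbolic} if $\ell(w_j)\ge c$ on it. The ratio $\phi_{j+1}/\phi_j$ evolves by the map $r\mapsto w_j-1/r$. This map contracts uniformly near its fixed point $\lambda(w_j)$, which moves by $O(1/N)$ per step. Hence one solution has ratios $\lambda(w_j)[1+O(1/N)]$. Running backwards gives another with ratios $\lambda(w_j)^{-1}[1+O(1/N)]$. The two are uniformly transverse, and the errors multiply to a bounded factor. Every solution therefore satisfies
\begin{equation}\label{hyp}
X_j\asymp\alpha\,e^{S_j}+\beta\,e^{-S_j-2Gj}
\end{equation}
for some $\alpha,\beta\ge0$. The second term falls by at least $e^{-G}$ per step.

Equation~(\ref{hyp}) also holds on a hyperbolic stretch that crosses the seam once. Because $|\lambda(\wl)\lambda(\wri)|>1$, the growing solution before the seam is transverse to the decaying solution after it. Continuing the former forwards and the latter backwards gives the required pair.

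Consider PBC, and suppose first that the limiting segment meets $[-2,2]$. The damped stretch then has length of order $N$. By Eq.~(\ref{damp}) it cannot fill the ring. The rest of the ring is one hyperbolic stretch $[i_0,i_1]$, and $X_{i_0}\le Ce^{-cN}X_{i_1}$. The $\beta$ term in Eq.~(\ref{hyp}) is thus $O(e^{-cN}X_{i_1})$ throughout, and $S_{i_1}-S_{i_0}\ge cN-C$.

If the limiting segment avoids $[-2,2]$, apply Eq.~(\ref{hyp}) on $[0,2N]$. On the second lap the $\beta$ term is $O(e^{-GN}X_0)$. Periodicity then forces $S_N=O(1)$.

In both cases $X_j\asymp\alpha e^{S_j}$ on the hyperbolic stretch, up to an error exponentially smaller than $\max X$. In both cases the limiting segment has points with $\ell>G$ and points with $\ell<G$. The latter form one interval, and $S_j$ decreases only on that interval. The profile therefore has a single peak, at the point $y_*$ where the interval begins.

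Under OBC, each boundary condition is transverse to the solution that decays away from that end. On a hyperbolic stretch at the start of the chain, the $\alpha$ term therefore dominates up to a constant. On one at the far end, the $\beta$ term does. These cannot be the same stretch, so the limiting segment meets $[-2,2]$. Thus $X_j\asymp\alpha e^{S_j}$ up to the damped stretch, and $X_j$ decays exponentially from there on. The peak is again at $y_*$.

If $\ell(w_*)<G$, then $y_*=0$. Under PBC the far end of the segment then has $\ell>G$, so $S_j$ falls linearly on both sides of the seam. Under either boundary condition, $X_j$ decays exponentially away from its peak.

If $\ell(w_*)>G$, then $0<y_*<1$, and the segment enters the ellipse $\ell=G$ transversally. Near the crossing cell $j_*$ we have $S_j-S_{j_*}=-\Theta\big((j-j_*)^2/N\big)+O(1)$. Consequently $X_j\le CX_{j_*}e^{-c(j-j_*)^2/N}$ everywhere, and $\|X\|_2^2\asymp\sqrt N\,X_{j_*}^2$.

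It remains to restore the eliminated sites, in the original orientation. Equation~(\ref{inner}) gives $|\psi_n|\le CX_j/|a|$ in cell $j$. Conversely, the eigenvalue equation gives $\|V\psi\|_2\le C\|\psi\|_2$, with $V_{\kappa j}=|\wl-\wri|\,j/(N|a|)$. Hence $\|\psi\|_2\ge c\|X\|_2/|a|$ whenever a fixed share of the weight lies at $j\ge cN$. The only other case is a peak at the left end of an open chain. There the same bound follows from $\psi_1=e^{(\kappa-1)g}\psi_\kappa/a$. We have proved the following.

\emph{If $\ell(w_*)<\kappa|g|$, then}
\begin{equation}
|\psi_n|\le Ce^{-cd_n},\qquad {\rm IPR}\asymp1 .
\end{equation}
\emph{Here $d_n$ is the distance from the seam under PBC. Under OBC it is the distance from the left end if $g>0$, and from the right end if $g<0$. If $\ell(w_*)>\kappa|g|$, then}
\begin{equation}
|\psi_n|\le CL^{-1/4}e^{-c(n-n_*)^2/L},\qquad {\rm IPR}\asymp L^{-1/2},
\end{equation}
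\emph{where $n_*/L$ tends to an interior point of $[0,1]$.}

The IPR estimates follow from the pointwise bounds and the normalization. Since $\ell(\Delta(E))=\kappa\ell(E)$, the ME $\ell(w_*)=\kappa|g|$ is the curve
\begin{equation}\label{ME}
\begin{aligned}
E&=2\cosh(g+it) &&(g>0),\\
\Delta(E)-FL\,a(E)&=2\cosh(\kappa g+it) &&(g<0),
\end{aligned}
\end{equation}
with $t$ real. It is the same under both boundary conditions. It is fixed by the local exponent at one end of the lattice, whereas the real-complex boundary is fixed by the average $\gamma$.

For $\kappa=1$, the real points $2\cosh g$ and $h-2\cosh g$ of these curves appear among the pseudo-MEs of Ref.~\cite{zhao}, as boundaries of ergodic states. The bounds above show that the states on either side are not ergodic.

The NHSE does not end at the real-complex transition. For $\kappa=1$ and $2\le E\le h-2$, Eq.~(\ref{dos}) shows that a fraction $E/h$ of the OBC levels lies below $E$. For $h\ge2+2\cosh g$, which includes $h=h_c$, the fraction of skin states is therefore $2\cosh g/h$. This fixes the coefficient of the $1/F$ law for the number of skin modes noted in Ref.~\cite{peng}. At $g=0.5$, about $27\%$ of the OBC eigenstates are still skin states when the ring spectrum becomes real.

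For $\kappa\ge2$ at fixed $F$, consider PBC eigenstates for which $z$ has a finite nonzero limit. They lie well inside the region that Eq.~(\ref{old}) assigns to extended states. Since $\wl\to\pm2$, they are pinned to the seam when $g>0$. When $g<0$, the segment must contain points with $\ell>G$, so $\ell(\wri)>G$ and the states are Gaussian. Reversing $g$ thus changes the fractal dimension from $0$ to $1/2$ while leaving the spectrum unchanged.

\section{Conclusion}\label{s6}

The characteristic polynomial of the nonreciprocal Stark ring is controlled by an exact envelope, which is smallest at the center of the spectrum. This gives the critical field at finite size, Eq.~(\ref{main}), and shows that $2e^{|g|+1}/L$ is correct only in the limit of large $|g|$. For $\kappa\ge2$, a finite fraction of the spectrum stays complex at every field, as given by Eqs.~(\ref{frac}) and (\ref{strong}). The ME (\ref{ME}) separates boundary states from Gaussian states of width $\sqrt L$.

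When $L$ is not divisible by four, we have proved that $F\ge F_c$ suffices for a real spectrum and that this condition is asymptotically sharp. We have not found the exact finite-size threshold in that case. The states lying exactly on the ME also remain to be described.

\end{document}
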